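\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ax}[1]{\textup{\textbf{(#1)}}}
\newcommand{\tv}[1]{[\![#1]\!]}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pow}{Pow}

\title{Set Compactness, W-types and Multiple Choice in Constructive Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Van den Berg and Moerdijk showed that $\CZF$ with W-types and the axiom of multiple choice (WISC) proves the Set Compactness Theorem and is preserved and reflected by realizability and sheaves. We obtain these properties for a strictly weaker theory, which is contained in $\ZF$: it suffices to add Set Compactness itself. On the other hand, one cannot simply delete the choice principle. Even with power sets, W-types do not yield Set Compactness and are not stable under sheaves. Finally, we prove two conjectures of van den Berg and Moerdijk: their theory proves neither the Regular Extension Axiom nor the strong axiom of multiple choice. This remains so if the weak Regular Extension Axiom is added.
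\end{abstract}

\section{Introduction}

Generalised-predicative mathematics does without excluded middle and power sets, but makes free use of inductive definitions. Its standard set theory, Aczel's $\CZF$ \cite{AR}, can define the class generated by a set of rules, but cannot prove that this class is a set. Formal topology needs this fact and a little more, namely the Set Compactness Theorem \ax{SC}. So one has to extend $\CZF$, and one would like the extension to survive the passage to realizability and sheaf models.

The first extension to be proposed was Aczel's Regular Extension Axiom \ax{REA} \cite{A86}. Van den Berg and Moerdijk \cite{BM} put forward an alternative consisting of two axioms. The axiom \ax{WS} says that the W-type of every function is a set. The Axiom of Multiple Choice \ax{AMC}, also known as WISC, is the following statement:
\begin{quote}
Every set $X$ has a set of surjections onto it such that every surjection onto $X$ has a member of this set factoring through it.
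\end{quote}
They proved that $\CZF+\ax{WS}+\ax{AMC}$ is interpretable in type theory, proves \ax{SC}, and is preserved and reflected by the usual model constructions. The choice principle is used both to derive \ax{SC} and to preserve \ax{WS}. It has a price, for it is not provable in $\ZF$ \cite{B,K}. Our first result dispenses with it.
\begin{enumerate}
\item[1.] The theory $\CZF+\ax{SC}$ proves \ax{WS}, and it is preserved and reflected by realizability and sheaves (Proposition~\ref{scws}, Theorems~\ref{real} and~\ref{sheaf}).
\end{enumerate}
This theory is contained both in $\ZF$ and in the theory of \cite{BM}, so it is still interpretable in type theory. Evidently no weaker extension of $\CZF$ proves \ax{SC}. It can serve as the theory $\CZF^+$ for which derived rules are established in \cite{BMrules}.

The best one could hope for is that \ax{WS} alone would do. Van den Berg \cite[Section 1]{B} asked, in the setting of $\Pi W$-pretoposes, whether choice is needed to present inductively generated formal spaces and to obtain W-types in sheaves, and he expected that it is. In set theory it was known that $\CZF$ does not prove formal Baire space to be presentable \cite{BMrules}. We show that W-types do not help.
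\begin{enumerate}
\item[2.] The theory $\CZF+\ax{WS}$, even with the power set axiom, proves neither \ax{SC}, nor that formal Baire space is presentable, nor that \ax{WS} holds in all sheaf models (Theorem~\ref{nosc}).
\end{enumerate}

At the other end there is the strong form of \ax{AMC} due to Moerdijk and Palmgren \cite{MP}, which together with \ax{WS} implies \ax{REA}. In \cite[Section 6]{BM} it is conjectured that \ax{AMC} does not imply strong \ax{AMC}, and that \ax{WS} and \ax{AMC} do not imply \ax{REA}. We prove both conjectures, and separate \ax{REA} from its weak form \ax{wREA} \cite{AR,LR} at the same time.
\begin{enumerate}
\item[3.] The theory $\CZF+\ax{WS}+\ax{AMC}+\ax{wREA}$ proves neither \ax{REA}, nor strong \ax{AMC}, nor the Relation Reflection Scheme (Theorem~\ref{norea} and Corollary~\ref{nosamc}).
\end{enumerate}
The second result assumes that $\ZF$ has a transitive model, and the third that $\ZF$ is consistent. Altogether, none of the implications
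\[ \ax{WS}+\text{strong }\ax{AMC}\ \Longrightarrow\ \ax{WS}+\ax{AMC}\ \Longrightarrow\ \ax{SC}\ \Longrightarrow\ \ax{WS} \]
can be reversed over $\CZF$.

Section 2 puts Set Compactness in a convenient form. Sections 3 and 4 treat realizability and sheaves. We use the set-theoretic descriptions of these models, and therefore do not discuss exact completion separately. Section 5 proves the second result. The model for the third is built in Section 6 and analysed in Section 7.

\section{Set Compactness as an axiom}

The metatheory in this section and the next two is $\CZF$. Let $S$ be a set and $\Phi$ a subset of $\Pow(S)\times S$. For $U\subseteq S$, let $I(\Phi,U)$ be the least class which includes $U$ and contains $a$ whenever it includes $X$ and $(X,a)\in\Phi$. The axiom \ax{SC} says that, for all such $S$ and $\Phi$:
\begin{enumerate}
\item $I(\Phi,U)$ is a set for every set $U\subseteq S$;
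\item there is a set $B$ of subsets of $S$ such that $a\in I(\Phi,U)$ implies $a\in I(\Phi,V)$ for some $V\in B$ with $V\subseteq U$.
\end{enumerate}
It makes no difference whether $U$ ranges over sets or classes in the second clause: by strong collection, $I(\Phi,U)$ is the union of the $I(\Phi,V)$ for subsets $V$ of $U$. It will be easier to vary the rules than to vary $U$.

\begin{definition}
A \emph{system of rules} on $S$ is a set $R$ together with a set of premises $X_\rho\subseteq S$ and a conclusion $a_\rho\in S$ for each $\rho\in R$. Formally, $y\in X_\rho$ and $x=a_\rho$ are given by two subsets of $R\times S$. For any set $R'$, we write $I(R')$ for the least class closed under the rules in $R\cap R'$. A set $J$ is \emph{good} for $R'$ if $(\beta,x)\in J$ always implies
\[ (\exists\rho\in R)\,\bigl(\rho\in R'\land x=a_\rho\land(\forall y\in S)\,(y\in X_\rho\to(\exists\gamma\in\beta)\,(\gamma,y)\in J)\bigr). \]
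\end{definition}

The next lemma is the usual construction of $I(R')$ from \cite{AR}. We take it to give the official formula for $x\in I(R')$.

\begin{lemma}\label{good}
$x\in I(R')$ iff $(\beta,x)\in J$ for some set $\beta$ and some good set $J$.
\end{lemma}
\begin{proof}
The implication from right to left is a set induction on $\beta$. For the converse, let $\rho\in R\cap R'$ and suppose each $y\in X_\rho$ has witnesses $\gamma$ and $J$. Strong collection gives a set of such witnesses. If $\beta$ is the set of these $\gamma$, then the union of these $J$ and $\{(\beta,a_\rho)\}$ is good.
\end{proof}

\begin{lemma}\label{rules}
\ax{SC} is equivalent to the statement that, for every system of rules $R$,
\begin{enumerate}
\item $I(R)$ is a set;
\item there is a set $B$ such that, if $R'\subseteq R$ and $x\in I(R')$, then $x\in I(V)$ for some $V\in B$ with $V\subseteq R'$.
\end{enumerate}
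\end{lemma}
\begin{proof}
Given $R$, consider $\Phi=\{(X_\rho+\{\rho\},a_\rho):\rho\in R\}$ on $S+R$. Then $I(R')=S\cap I(\Phi,R')$ for $R'\subseteq R$. Given $\Phi$, let $R=\Phi+S$, where $s\in S$ stands for the rule with no premises and conclusion $s$. Then $I(\Phi,U)=I(\Phi+U)$, and the sets $V\cap S$ with $V\in B$ are as required.
\end{proof}

The following argument is the one used in \cite[Section 3]{Bnid} for non-deterministic inductive definitions.

\begin{proposition}\label{scws}
\ax{SC} implies \ax{WS}.
\end{proposition}
\begin{proof}
For $f:B\to A$ put $B_a=f^{-1}(a)$ and $P_f(X)=\{(a,t):a\in A,\ t:B_a\to X\}$, so that $W(f)$ is the least class $X$ with $P_f(X)\subseteq X$. Let $Z$ be the limit of $1\leftarrow P_f(1)\leftarrow P_f^2(1)\leftarrow\cdots$, which is a set by exponentiation. As $P_f$ preserves this limit, there is a bijection $\sigma:P_f(Z)\to Z$. The map $h:W(f)\to Z$ defined by $h(a,t)=\sigma(a,ht)$ is injective, by induction. Hence its image is the least subclass of $Z$ closed under $\sigma$. This is a set by \ax{SC}, and so is $W(f)$ by replacement.
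\end{proof}

\section{Stability under realizability}

We use the number realizability model of \cite{R06}, where its soundness for $\CZF$ is proved in $\CZF$. A name is a set $a$ of pairs $(n,b)$, with $n\in\omega$ and $b$ a name, and $|a|$ denotes the set of these $b$. A realizer of $(\forall x\in a)\varphi$ sends $n$ to a realizer of $\varphi(b)$ whenever $(n,b)\in a$. A realizer of $(\exists x\in a)\varphi$ is a pair $\langle n,e\rangle$ with $e\Vdash\varphi(b)$ for some $(n,b)\in a$, and $x\in a$ is treated as $(\exists y\in a)\,x=y$. Unbounded quantifiers are realized uniformly, without any information about the name involved. The realizers of a bounded formula form a set.

Fix names for a system of rules $R$ on $S$, and a realizer for the statement that they form such a system. We define a system $R^\#$ on $\omega\times|S|$ in the ground model. Suppose that $\rho\in|R|$, $x\in|S|$ and $k,l,f\in\omega$, that $l\Vdash x=a_\rho$, and that $fmn$ is defined whenever $(m,y)\in S$ and $n\Vdash y\in X_\rho$. Then $R^\#$ has a rule
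\[ \frac{\{(fmn,y):(m,y)\in S,\ n\Vdash y\in X_\rho\}}{(\langle k,l,f\rangle,x)} \]
with \emph{label} $(k,\rho)$. For a name $R'$, let $R^\#[R']$ be the set of those rules whose label satisfies $k\Vdash\rho\in R'$.

\begin{lemma}\label{reallemma}
There are partial recursive functions $\tau$ and $\sigma$ such that, for all names $R'$ and all $x\in|S|$:
\begin{enumerate}
\item if $(e,x)\in I(R^\#[R'])$, then $\tau e\Vdash x\in I(R')$;
\item if $r\Vdash x\in I(R')$, then $(\sigma r,x)\in I(R^\#[R'])$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By soundness, some $c$ realizes
\[ \rho\in R'\to x=a_\rho\to(\forall y\in S)(y\in X_\rho\to y\in I(R'))\to x\in I(R') \]
for all $R'$, $\rho$ and $x$. The recursion theorem gives $\tau$ with
\[ \tau\langle k,l,f\rangle\simeq c\,k\,l\,(\lambda mn.\,\tau(fmn)), \]
and the claim follows by induction on $I(R^\#[R'])$.

(2) From $r$ one computes $g$ and $d$ such that $g\Vdash$ ``$J$ is good for $R'$'' and $d\Vdash(\beta,x)\in J$, for some names $J$ and $\beta$. From any such $g$ and $d$ one computes $k,l,h$ such that, for some $\rho\in|R|$, we have $k\Vdash\rho\in R'$, $l\Vdash x=a_\rho$, and the following: if $(m,y)\in S$ and $n\Vdash y\in X_\rho$, then $hmn\Vdash(\gamma,y)\in J$ for some $\gamma\in|\beta|$. Use the recursion theorem to define
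\[ e(g,d)\simeq\langle k,l,\lambda mn.\,e(g,hmn)\rangle. \]
Induction on the name $\beta$ shows that $(e(g,d),x)\in I(R^\#[R'])$.
\end{proof}

\begin{theorem}\label{real}
The axiom \ax{SC} is preserved and reflected by realizability.
\end{theorem}
\begin{proof}
We use the form given in Lemma~\ref{rules}. Assume \ax{SC}. Then $I(R^\#[R])$ is a set, hence a name, and Lemma~\ref{reallemma} provides a realizer for the statement that it equals $I(R)$.

Let $B$ be as in clause 2 for $R^\#$. For $V\in B$ let $\overline V$ be the set of labels of the rules in $V$, and put $\overline B=\{(0,\overline V):V\in B\}$. Suppose $r\Vdash x\in I(R')$ with $x\in|S|$. Then $(\sigma r,x)\in I(V)$ for some $V\in B$ with $V\subseteq R^\#[R']$, and the identity realizes $\overline V\subseteq R'$. If $i$ realizes reflexivity of equality, then $\langle k,i\rangle\Vdash\rho\in\overline V$ for each label $(k,\rho)$ occurring in $V$. So if we replace $k$ by $\langle k,i\rangle$ on the right-hand side of the definition of $\tau$, the resulting function sends $\sigma r$ to a realizer of $x\in I(\overline V)$. Thus $\overline B$ witnesses clause 2 in the model.

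Conversely, assume that \ax{SC} is realized, and let $R$ be a system of rules on $S$ in the ground model. Put $\check x=\{(0,\check y):y\in x\}$. By set induction, $\check x=\check y$ is realized only if $x=y$. We make $\check R$ a system of rules on $\check S$ by using the names for the ordered pairs of $\check\rho$ and $\check y$, each with index $0$. The formulas $\check y\in X_{\check\rho}$, $\check x=a_{\check\rho}$ and $\check\rho\in\check R'$ are then realized exactly when their ground model counterparts hold, and in that case by fixed numbers. Let $l$ and $k$ be these numbers for the last two formulas, and choose $e$ with $e=\langle k,l,\lambda mn.\,e\rangle$. By induction, $x\in I(R')$ implies $(e,\check x)\in I(\check R^\#[\check R'])$, so that $\check x\in I(\check R')$ is realized.

For a name $V$, let $V^\flat$ be the set of $\rho\in R$ for which $\check\rho\in V$ is realized. If $\check x\in I(V)$ is realized, then $x\in I(V^\flat)$, by Lemma~\ref{reallemma} and induction on $I(\check R^\#[V])$. So $I(R)$ consists of the $x\in S$ for which $\check x$ is realized to belong to a name for $I(\check R)$, and these form a set. If the name $B$ witnesses clause 2 for $\check R$, then $\{V^\flat:V\in|B|\}$ does so for $R$.
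\end{proof}

\section{Stability under sheaves}

Let $(\mathcal C,\mathrm{Cov})$ be a small site with a presentation: each object has a set of basic covering sieves, and a sieve covers iff it includes a basic one. We use the sheaf model of $\CZF$ constructed in \cite{BM3}. A name $a$ at an object $c$ assigns to each $g:d\to c$ a set $a(g)$ of names at $d$, in such a way that $x\in a(g)$ implies $x\cdot h\in a(gh)$. Here restriction is given by $(a\cdot g)(h)=a(gh)$. We call $(g,x)$ an \emph{entry} of $a$ if $x\in a(g)$. Names are generated inductively, every element of $a$ is locally equal to an entry, and forcing obeys the Kripke--Joyal clauses. The forcing relation for a bounded formula may be used in separation. We leave the restriction of parameters implicit.

Fix names at $c$ for a system of rules $R$ on $S$, and let $E$ be the set of entries of $S$. The system $R^\#$ on $E$ has two kinds of rules:
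\[ \frac{\{(gh,x\cdot h):h\in K\}}{(g,x)}\qquad\qquad\frac{\{(gh,y)\in E:\dom h\Vdash y\in X_{\rho\cdot h}\}}{(g,x)}. \]
In the first, $K$ is a basic cover of $\dom g$. In the second, $(g,\rho)$ is an entry of $R$, called the \emph{label}, and $\dom g\Vdash x=a_\rho$. For a name $R'$ at $c$, let $R^\#[R']$ consist of all rules of the first kind and those of the second kind with $\dom g\Vdash\rho\in R'$.

\begin{lemma}\label{sheaflemma}
An entry $(g,x)\in E$ lies in $I(R^\#[R'])$ iff $\dom g\Vdash x\in I(R')$.
\end{lemma}
\begin{proof}
The class defined by the right-hand side is closed under rules of the first kind because forcing is local. It is closed under those of the second kind because each element of $X_\rho$ is locally equal to a premise.

For the converse, we show by induction on the name $\beta$ that $(g,x)\in I(R^\#[R'])$ whenever $\dom g$ forces that $J$ is good and $(\beta,x)\in J$. In view of Lemma~\ref{good} and the rules of the first kind, this suffices. These rules also allow us to pass to a cover, so we may assume that goodness is witnessed at $(\beta,x)$ by an entry $(g,\rho)$ of $R$. Let $(gh,y)$ be a premise of the corresponding rule. For all $h'$ in some cover of $\dom h$ there is $\gamma\in\beta(hh')$ with $\dom h'\Vdash(\gamma,y\cdot h')\in J$. The induction hypothesis and a rule of the first kind give $(gh,y)\in I(R^\#[R'])$. Now apply the rule with label $(g,\rho)$.
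\end{proof}

\begin{theorem}\label{sheaf}
The axiom \ax{SC} is preserved by sheaf extensions. It is reflected by them if $\mathcal C$ and all covering sieves are inhabited.
\end{theorem}

The proviso is the same as in \cite[Section 5]{BM}.

\begin{proof}
Assume \ax{SC}. By Lemma~\ref{sheaflemma}, the set $I(R^\#[R])$ is the set of entries of a name for $I(R)$.

For clause 2, form the disjoint sum of the systems $(R\cdot f)^\#$ over all $f:d\to c$, and take a set $B$ as in clause 2 for this sum. For $V\in B$, let $V_f$ be the name at $d$ whose entries are the labels of the rules in $V\cap(R\cdot f)^\#$ and their restrictions. Let $\overline B$ be the name at $c$ generated in the same way by the pairs $(f,V_f)$. Suppose $d\Vdash x\in I(R')$, where we may assume $x\in S(f)$. By the lemma there is $V\in B$ with $V\subseteq(R\cdot f)^\#[R']$ and $(\mathrm{id},x)\in I(V)$. Then $d\Vdash V_f\subseteq R'$. Moreover $V\subseteq(R\cdot f)^\#[V_f]$, whence $d\Vdash x\in I(V_f)$.

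For reflection, let $\check x$ be the constant name, $\check x(g)=\{\check y:y\in x\}$. As covers are inhabited, $\check x=\check y$ is forced only if $x=y$. Let $R$ be a system of rules in the ground model. By induction, $x\in I(R')$ implies that $\check x\in I(\check R')$ is forced everywhere. For a name $V$ at $d$, let $V^\flat$ be the set of $\rho\in R$ such that $\check\rho\in V$ is forced along some arrow into $d$. The class $\{(g,\check x):x\in I(V^\flat)\}$ is closed under $\check R^\#[V]$, again because covers are inhabited. So $d\Vdash\check x\in I(V)$ implies $x\in I(V^\flat)$.

If \ax{SC} is forced, then at some object $c$ there are a name $A$ for $I(\check R)$ and a name $B$ as in clause 2. It follows that $I(R)=\{x\in S:c\Vdash\check x\in A\}$, and that the sets $V^\flat$, for $(g,V)$ an entry of $B$, witness clause 2 for $R$.
\end{proof}

\section{W-types without choice}

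In this section we show that \ax{WS} cannot take the place of \ax{SC}. We work in $\mathbf{ZFC}$ and assume that $\ZF$ has a transitive model.

The model will have two Kripke nodes. The upper one is a model of $\ZF$, and it bounds the heights of the trees in a W-type. The root contains an inductive definition which does not close off. To obtain strong collection we use realizability with truth (compare \cite{R05}) over the standard part of an ill-founded model. The use of such standard parts to get power sets without enough ordinals goes back to Friedman \cite{F}; for the connection with $\CZF$, see \cite{R12}.

Let $M$ be the least transitive model of $\ZF$. It is countable, satisfies $V=L$, and has no transitive model of $\ZF$ as an element. By the theorem of Keisler and Morley \cite{KM}, every countable model of $\ZF$ has a countable proper elementary end extension. Let $M^*$ be one for $M$. There is no least new ordinal $\delta$ in $M^*$. Otherwise $V_\delta^{M^*}$ would have exactly the elements of $M$, and the $\omega$-model $M^*$ would regard it as a transitive model of $\ZF$, contrary to elementarity.

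Fix a new ordinal $\lambda$ and a generic extension $N$ of $M^*$ in which $\lambda$ is countable. Then $N\models\mathbf{ZFC}$, and $M^*$ is the constructible universe of $N$. Call an element of $N$ \emph{standard} if its rank lies in $M$. Membership is well-founded on the standard elements. Since there is no least new ordinal,
\begin{equation}\label{overspill}
\text{an element of $N$ all of whose members are standard is standard.}
\end{equation}

\begin{definition}
Within $N$, a \emph{name} is a pair $a=(a^\circ,a')$, where $a^\circ\in M^*$ and $a'$ is a set of names $b$ with $b^\circ\in a^\circ$. For $m\in M^*$ put $\check m=(m,\{\check x:x\in m\})$. If $\varphi$ has names as parameters, then $\varphi^\circ$ is obtained by replacing each $a$ by $a^\circ$.
\end{definition}

The names form the root of a Kripke model with upper node $M^*$ and transition map $a\mapsto a^\circ$. At the root, equality is identity and $a\in b$ means $a\in b'$. We shall use this model only for bounded formulas. For each of them, ``$\varphi(\vec a)$ holds at the root'' is definable in $N$.

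Let $D\in N$ be the set of names of rank less than $\lambda$; it contains all standard names. Assign to each formula an inhabited set $T(\varphi)\in N$ by putting $T(\varphi)=\{0\}$ for atomic formulas and $\bot$, and
\begin{gather*}
T(\varphi\land\psi)=T(\varphi)\times T(\psi),\qquad T(\varphi\lor\psi)=T(\varphi)+T(\psi),\\
T(\varphi\to\psi)=T(\psi)^{T(\varphi)},\qquad T(\forall x\varphi)=T(\varphi)^D,\qquad T(\exists x\varphi)=D\times T(\varphi),
\end{gather*}
all computed in $N$. For $r\in T(\varphi)$ and standard parameters we define $r\Vdash\varphi$ outside $N$. An atomic formula is realized iff it holds at the root, $\bot$ is never realized, and $\land$ and $\lor$ have the usual clauses. Furthermore:
\begin{itemize}
\item $r\Vdash\varphi\to\psi$ iff $M\models(\varphi\to\psi)^\circ$ and $r(s)\Vdash\psi$ whenever $s\Vdash\varphi$;
\item $r\Vdash\forall x\varphi$ iff $M\models(\forall x\varphi)^\circ$ and $r(a)\Vdash\varphi(a)$ for all standard $a$;
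\item $(a,s)\Vdash\exists x\varphi$ iff $a$ is standard and $s\Vdash\varphi(a)$.
\end{itemize}
If $\varphi$ is realized, then $M\models\varphi^\circ$. Since $N$ interprets all typed $\lambda$-terms, the usual soundness proof for modified realizability with truth shows that realized sentences are closed under intuitionistic deduction.

\begin{lemma}\label{bounded}
For each bounded $\varphi(\vec x)$ there is a function $j_\varphi\in N$ such that the following are equivalent for standard $\vec a$: $\varphi(\vec a)$ is realized; $\varphi(\vec a)$ holds at the root; $j_\varphi(\vec a)\Vdash\varphi(\vec a)$.
\end{lemma}
\begin{proof}
By induction on $\varphi$, using $M\prec M^*$. For a disjunction or a bounded existential quantifier, use choice in $N$ to select a disjunct or a witness that works at the root. The witness is standard because its bound is. For $\varphi\to\psi$ take the constant function with value $j_\psi(\vec a)$, and for $(\forall x\in a)\psi$ take $b\mapsto(0\mapsto j_\psi(b,\vec a))$. The other cases are immediate.
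\end{proof}

\begin{proposition}\label{czfpow}
The axioms of $\CZF$ and the power set axiom are realized.
\end{proposition}
\begin{proof}
All these axioms are true in $M$. If $a$ and $b$ are realized to have the same elements, then $a^\circ=b^\circ$ and $a'=b'$; this gives extensionality. By Lemma~\ref{bounded}, infinity, pairing, union, bounded separation and power set are realized by means of the names $\check\omega$ and
\begin{gather*}
(\{a^\circ,b^\circ\},\{a,b\}),\qquad \Bigl(\bigcup a^\circ,\ \bigcup_{b\in a'}b'\Bigr),\\
(\{m\in a^\circ:\varphi^\circ(m)\},\ \{b\in a':\varphi(b)\text{ holds at the root}\}),\\
(\Pow^{M^*}(a^\circ),\ \{c:c\text{ is a name},\ c^\circ\subseteq a^\circ,\ c'\subseteq a'\}).
\end{gather*}
These are definable in $N$ from their parameters, and standard if the parameters are. Subset collection follows from power set and strong collection.

For set induction, let $r$ realize $\forall x((\forall y\in x)\varphi(y)\to\varphi(x))$. Define $h$ on $D$ by recursion in $N$ as $h(a)=r(a)(s_a)$, where $s_a(b)(0)$ is $h(b)$ if $b\in a'$ and a fixed element of $T(\varphi)$ otherwise. We have $M\models\forall x\varphi^\circ$, and an external induction shows that $h(a)\Vdash\varphi(a)$ for standard $a$.

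For strong collection, let $r$ realize $(\forall x\in a)\exists y\,\varphi(x,y)$, and write $r(x)(0)=(y_x,r_x)$ for $x\in a'$. The set $b'=\{y_x:x\in a'\}$ belongs to $N$, so it is standard by (\ref{overspill}). Let $\beta$ be the least ordinal such that $V_\beta^{M^*}$ contains every $y_x^\circ$ and
\[ M^*\models(\forall x\in a^\circ)(\exists y\in V_\beta)\,\varphi^\circ(x,y). \]
By collection in $M$ and elementarity, $\beta$ exists and is standard. Put
\[ b^\circ=\{y\in V_\beta^{M^*}:M^*\models(\exists x\in a^\circ)\,\varphi^\circ(x,y)\}. \]
Since realized formulas are true, $b=(b^\circ,b')$ is a standard name. Both halves of the conclusion are true in $M$. The first is realized using $x\mapsto(y_x,r_x)$. The second is realized by choosing in $N$, for each $y\in b'$, some $x\in a'$ with $y=y_x$.

In the last two paragraphs the realizer of the conclusion was defined inside $N$ from $r$ and the parameters. Giving it a default value whenever the definition does not produce an element of the right type, we obtain the required function in $N$.
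\end{proof}

\begin{proposition}\label{wsreal}
\ax{WS} is realized.
\end{proposition}
\begin{proof}
In $\CZF$, a set $W$ with $W=P_f(W)$ equals $W(f)$, by set induction. So let $f$ be a standard name which is a function at the root; we have to construct such a $W$ from $f$ inside $N$. The formula $c\in P_f(X)$ is bounded. Composing the operations in the previous proof, we obtain for each name $X$ a name $P(X)$, standard if $X$ is, with
\[ P(X)^\circ=P_{f^\circ}(X^\circ)^{M^*},\qquad P(X)'=\{c:c\in P_f(X)\text{ holds at the root}\}. \]
Let $W_0\in M$ be the W-type of $f^\circ$, and define in $N$
\[ X_\beta=\Bigl(W_0,\ \bigcup_{\gamma<\beta}P(X_\gamma)'\Bigr). \]
These are names because $P(X_\gamma)^\circ=W_0$. By induction and (\ref{overspill}), $X_\beta$ is standard when $\beta$ is.

We claim that, for any $\beta$, each $c\in P(X_\beta)'$ belongs to $P(X_\rho)'$, where $\rho=\rk c^\circ$. We argue by induction on $\rho$. At the root $c$ is a pair $(a,t)$. If $d\in X_\beta'$ is a value of $t$, then $d^\circ$ is a value of $t^\circ$, so $\rk d^\circ<\rho$ and $d\in X_\rho'$ by the induction hypothesis. Since also $X_\rho^\circ=X_\beta^\circ$, the function $t$ takes its values in $X_\rho$ at both nodes, which proves the claim.

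Let $\delta=\rk W_0$. The claim gives $P(X_\delta)'\subseteq X_\delta'$, and the converse holds by monotonicity. So $X_\delta=P(X_\delta)$, and by Lemma~\ref{bounded} the equation $X_\delta=P_f(X_\delta)$ is realized, uniformly in $f$.
\end{proof}

From now on let $S$ be the set of finite sequences of natural numbers, coded by numbers, and let $\Phi=\{(\{u*n:n\in\omega\},u):u\in S\}$. If $U\subseteq S$ is closed under extension, then $I(\Phi,U)$ is the class of basic opens covered by $U$ in formal Baire space. This class is a set if that space is presentable \cite[Section 3]{BMrules}.

\begin{lemma}\label{decidable}
$\CZF+\ax{WS}$ proves that $I(\Phi,U)$ is a set whenever $U$ is a decidable subset of $S$.
\end{lemma}
\begin{proof}
Let $O$ be the W-type with a constant $0$ and one $\omega$-ary constructor. Define $A(0)=U$ and $A(\sup t)=\{u\in S\setminus U:\forall n\ u*n\in A(tn)\}$. By induction, $A(w)\subseteq I(\Phi,U)$, and each $u$ lies in $A(w)$ for at most one $w$. By this uniqueness and the decidability of $U$, the set $\bigcup_{w\in O}A(w)$ is closed under $\Phi$. Hence it equals $I(\Phi,U)$.
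\end{proof}

\begin{theorem}\label{nosc}
If $\ZF$ has a transitive model, then $\CZF+\ax{WS}$ with the power set axiom proves none of the following: \ax{SC}; formal Baire space is presentable; \ax{WS} holds in sheaves over every presentable formal space.
\end{theorem}
\begin{proof}
In $N$, choose a well-ordering of $\omega$ of type $\lambda$, and let $Z\subseteq S$ be the tree of its descending sequences. Its root $\langle\rangle$ has height $\lambda$. Consider the standard name
\[ U=(S,\{\check u:u\notin Z\}). \]
It is closed under extension at the root of the Kripke model. We show that ``$I(\Phi,U)$ is a set'' is not realized, which proves the first two assertions.

Suppose a standard name $A$ were realized to equal $I(\Phi,U)$. By Lemma~\ref{bounded}, it holds at the root that $A$ includes $U$ and is closed under $\Phi$. So $A^\circ=S$, and induction on $Z$ inside $N$ shows that $\check u\in A'$ for all $u$. In particular, $\langle\rangle\in I(\Phi,U)$ is realized. By Lemma~\ref{good} there are standard names $J$ and $\beta_0$ such that, at the root, $(\beta_0,\langle\rangle)\in J$ and every $(\beta,u)\in J$ satisfies
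\[ u\in U\ \lor\ (\forall n\in\omega)(\exists\gamma\in\beta)\,(\gamma,u*n)\in J. \]
For $u\in Z$ the first disjunct fails at the root. By induction on $\beta$, it follows that if $u\in Z$ and $(\beta,\check u)\in J$ at the root, then the height of $u$ in $Z$ is at most $\rk\beta$. So $\lambda\le\rk\beta_0$, which is absurd.

For the third assertion, let $\pi$ be the statement that the name $(\{\emptyset\},\emptyset)$ is inhabited. It holds at the upper node only. Therefore
\begin{equation}\label{pi}
\pi\to U=S\qquad\text{and}\qquad(\forall u\in S)\,\bigl(u\in U\lor(u\in U\to\pi)\bigr)
\end{equation}
are realized. Now reason in $\CZF$ from (\ref{pi}). Consider the formal space with one basic open, in which a sieve covers iff it is inhabited or $\pi$ holds. It is presentable. In its sheaf model, $\check u\in\check U$ is forced iff $u\in U$, and its negation is forced iff $u\in U\to\pi$. So $\check U$ is forced to be decidable. If \ax{WS} is forced, then Lemma~\ref{decidable} shows that the $u$ for which $\check u\in I(\check\Phi,\check U)$ is forced form a set. By Lemma~\ref{sheaflemma} these $u$ are generated by the rules for $I(\Phi,U)$, together with a rule that yields every $u$ if $\pi$ holds. That rule is redundant by (\ref{pi}), so $I(\Phi,U)$ is a set. As this conclusion is not realized, neither is the hypothesis that \ax{WS} is forced.
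\end{proof}

Note that it is the first clause of \ax{SC} which fails here; the second follows from the power set axiom. We do not know whether the second clause by itself follows from \ax{WS}. Nor does this model decide the questions of \cite{B} for $\Pi W$-pretoposes, in which one cannot speak of proper classes.

\section{A model for AMC}

We now construct, in $\mathbf{ZFC}$, a model of \ax{AMC} and \ax{wREA}. It is a directed union of Heyting-valued models \cite{G}, indexed by well-founded trees. The witnesses for \ax{AMC} will be found by adding a child to every node of the tree. Well-foundedness will prevent this process from reaching a fixed point. The idea of using trees without branches to have collection without dependent choices comes from the symmetric model of Friedman, Gitman and Kanovei \cite{FGK}. Class-sized Kripke models of $\CZF$ were introduced by Lubarsky \cite{L}.

\begin{definition}
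A \emph{node} is a finite sequence of ordinals. We write $|t|$ for the length of $t$ and $t|k$ for its initial segment of length $k$. A \emph{support} is a nonempty set of nodes which is closed under initial segments and has no infinite branch. For a support $S$, choose for each $s\in S$ a child $s^+\notin S$, and put $S^+=S\cup\{s^+:s\in S\}$.
\end{definition}

Clearly $S^+$ is a support, and so is a finite union of supports.

\begin{lemma}\label{apart}
Let $(S_k)_{k\in K}$ be a set of supports including the support $S$. There are automorphisms $g_k$ of the tree of nodes, fixing $S$ pointwise, such that $S\cup\bigcup_k g_kS_k$ is a support.
\end{lemma}
\begin{proof}
Assume that $K$ is an ordinal and that all these supports lie in $\mu^{<\omega}$. Let $g_k$ interchange $r*\alpha*u$ and $r*(\mu\cdot(1+k)+\alpha)*u$, for all $r\in S$, all $\alpha<\mu$ with $r*\alpha\notin S$, and all nodes $u$. An infinite branch of the union has to leave $S$. The node at which it does so determines a $k$, and the branch then lies in $g_kS_k$, which is impossible.
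\end{proof}

These are the only automorphisms we use. Each is coded by a set and maps $\nu^{<\omega}$ onto itself for all large $\nu$.

Give $\omega^n$ the lexicographic order. This is a well-order, and it is respected by truncation and by coordinatewise addition. For nodes $s,t$ of length $n$, let $e(s,t)\in\omega^n$ have $k$-th entry $0$ if $s|k=t|k$, and $1$ otherwise. For a function $y$ from nonempty nodes to $\omega$, put $y[t]=(y(t|1),\dots,y(t|n))$.

\begin{definition}
A function $y$ on the nonempty nodes in some $\mu^{<\omega}$ is \emph{Lipschitz} if $y[t]\le y[s]+e(s,t)$ whenever $|s|=|t|$. For a support $S\subseteq\mu^{<\omega}$, let $Q_S$ be the set of restrictions to $S$ of Lipschitz functions. We write $y\le z$ if $y[s]\le z[s]$ for all $s$ in the common domain, and $\dn z=\{y:y\le z\}$.
\end{definition}

The set $Q_S$ does not depend on $\mu$: a Lipschitz function extends to larger trees by composing it with the map that replaces ordinals $\ge\mu$ by $0$. Any nonempty set of Lipschitz functions $y_k$ has a Lipschitz minimum, given by $y[t]=\min_ky_k[t]$. We give $Q_S$ the topology whose open sets are the downward closed ones. For $S\subseteq S'$ the restriction map $Q_{S'}\to Q_S$ is a continuous surjection. It is also open: if $z\le y|S$, then the minimum of Lipschitz extensions of $z$ and $y$ lies below $y$ and restricts to $z$.

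The next lemma is a variant of McShane's extension formula \cite{McS}. Part (b) will give \ax{AMC}, and part (c) will refute \ax{REA}.

\begin{lemma}\label{cone}
Let $z$ be Lipschitz on $\mu^{<\omega}\supseteq S^+$, and let $m\ge1$. There is a Lipschitz function $z^m$ such that:
\begin{enumerate}
\item[(a)] $z^m|S=z|S$;
\item[(b)] $w\le z^m$ for every Lipschitz $w$ with $w|S^+\le z|S^+$;
\item[(c)] $z^m(r^+)\ge m$, if $r$ is a leaf of $S$ and $z[r]<z[s]+e(s,r)$ for all other $s\in S$ of the same length.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s\in S$ and $n=|s^+|$, and let $(q_1,\dots,q_n)$ be $z[s^+]$ with $m$ added to its last entry. For $t$ of length $k$ put
\[ F_s(t)=\begin{cases}q_k&\text{if }k\le n\text{ and }t=s^+|k,\\ q_k+1&\text{if }k\le n\text{ and }t\ne s^+|k,\\ 0&\text{if }k>n.\end{cases} \]
This function is Lipschitz, since its values on any one level differ by at most $1$. Let $w$ be as in (b). If $|t|=k<n$, then
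\[ w[t]\le z[s|k]+e(s|k,t)=F_s[t]. \]
If $|t|\ge n$, then $w[t|n]\le z[s^+]+e(s^+,t|n)<F_s[t|n]$, and so $w[t]<F_s[t]$. Hence $z^m=\min_{s\in S}F_s$ satisfies (b). In particular $z\le z^m$, and (a) follows from $F_s[s]=z[s]$.

For (c), we check that $F_s[r]>z[r]$ for all $s\ne r$ in $S$. If $|s|<|r|$, this is the strict inequality above with $w=z$. Otherwise the initial segment of $s$ of length $|r|$ differs from the leaf $r$, and the hypothesis applies. Since $F_r[r]=z[r]$, we get $z^m[r^+]=F_r[r^+]$, so that $z^m(r^+)=z(r^+)+m$.
\end{proof}

We need a second factor, which will allow us to simulate large covers by covers with two members. For an infinite cardinal $\lambda$, let $G_\lambda$ be the set of functions $p$ on the infinite regular cardinals $\theta\le\lambda$ such that $p(\theta)<\theta$ for all $\theta$, and $p(\theta)=0$ for all but finitely many. It has cardinality $\lambda$. Its basic open sets are the boxes $\{p:\forall\theta\ p(\theta)\in N_\theta\}$, where each $\theta\setminus N_\theta$ is bounded in $\theta$. Points of $G_\lambda$ are closed.

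An \emph{index} is a pair $i=(S,\lambda)$; indices are ordered componentwise. Let $H_i$ be the frame of open subsets of $Y_i=G_\lambda\times Q_S$, and put $i^+=(S^+,\lambda)$. Call $i$ \emph{ample} if $\lambda\ge|Q_{S^+}|$. For $i\le j$ the projection $Y_j\to Y_i$ is a continuous open surjection. So inverse image is an embedding $H_i\to H_j$ which preserves implication and arbitrary joins and meets. We treat these embeddings as inclusions and write $H$ for their direct limit, a proper class. We form unions only of families that lie in a single $H_i$.

\begin{lemma}\label{refine}
Let $i=(S,\lambda)$ be ample and $j\ge i^+$. Let $(X_x)$ be a family of at most $\lambda$ members of $H_i$, let $\xi\in U\in H_j$, and let $\mathcal C_x\subseteq H_j$ cover $X_x\cap U$. Then there are $N\in H_j$ with $\xi\in N\subseteq U$, and sets $\mathcal V_x\subseteq H_{i^+}$, such that:
\begin{enumerate}
\item $\mathcal V_x$ consists of at most $\lambda$ subsets of $X_x$ and covers $X_x\cap N$;
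\item for each $V\in\mathcal V_x$, the set $V\cap N$ is contained in a member of $\mathcal C_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $j=(S',\lambda')$ and $G_{\lambda'}=G_\lambda\times G'$. The coordinates of $G'$ are regular cardinals above $\lambda$, so an intersection of $\lambda$ open subsets of $G'$ is open. We may assume that $\xi=(p_0,r_0,y_0)$ and $U=P_0\times R_0\times\dn y_0$.

Consider the triples $(x,p,z)$ with $p\in P_0$, $z\in Q_{S^+}$, $z\le y_0|S^+$ and $(p,z)\in X_x$. There are at most $\lambda$ of them. For each, extend $z$ to a Lipschitz function and let $v\in Q_{S'}$ be the minimum of $z^1|S'$ and $y_0$. Then $v|S=z|S$, so $(p,r_0,v)\in X_x\cap U$. Hence some member of $\mathcal C_x$ contains an open neighbourhood $P\times R\times\dn v$ of this point. Put $V=(P\times\dn z)\cap X_x$ into $\mathcal V_x$.

Let $R_1$ be the intersection of $R_0$ with all these sets $R$, and $N=P_0\times R_1\times\dn y_0$. By Lemma~\ref{cone}(b), $V\cap N\subseteq P\times R\times\dn v$. Finally, a point $(p,r,w)$ of $X_x\cap N$ lies in the set $V$ associated with $(x,p,w|S^+)$.
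\end{proof}

An \emph{$i$-name} is an element of the $H_i$-valued universe, that is, a function from a set of $i$-names to $H_i$. A \emph{name} is an $i$-name for some $i$. A bounded formula has a truth value $\tv\varphi$ in $H_i$ as soon as its parameters are $i$-names. This value does not depend on $i$, because the embeddings are complete. For $U\in H$ we define:
\begin{itemize}
\item $U\Vdash\varphi$ iff $U\subseteq\tv\varphi$, when $\varphi$ is atomic or $\bot$;
\item $U\Vdash\varphi\land\psi$ iff $U\Vdash\varphi$ and $U\Vdash\psi$;
\item $U\Vdash\varphi\lor\psi$ iff $U=V\cup W$ with $V\Vdash\varphi$ and $W\Vdash\psi$;
\item $U\Vdash\varphi\to\psi$ iff every $V\subseteq U$ in $H$ which forces $\varphi$ forces $\psi$;
\item $U\Vdash\forall x\varphi$ iff $U\Vdash\varphi(a)$ for all names $a$;
\item $U\Vdash\exists x\varphi$ iff there are a single index $j$ and a set of pairs $(V_k,a_k)$, with $V_k\in H_j$ and $a_k$ a $j$-name, such that $U=\bigcup_kV_k$ and $V_k\Vdash\varphi(a_k)$.
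\end{itemize}

\begin{lemma}\label{forcing}
Forcing is monotone, and it is local: if $U_k\Vdash\varphi$ for all members $U_k$ of a family in some $H_i$, then $\bigcup_kU_k\Vdash\varphi$. It is sound for intuitionistic logic. For bounded $\varphi$ we have $U\Vdash\varphi$ iff $U\subseteq\tv\varphi$.
\end{lemma}
\begin{proof}
Monotonicity is clear. An automorphism $g$ preserves $e$, so it acts on $H$ and on names. By induction, $U\Vdash\varphi(\vec a)$ iff $gU\Vdash\varphi(g\vec a)$. If $g$ fixes $S$ pointwise, then it fixes $H_{(S,\lambda)}$ and all $(S,\lambda)$-names.

We prove locality by induction on $\varphi$. Enlarge $i=(S,\lambda)$ so that the parameters are $i$-names. If $\varphi$ is existential, choose for each $k$ witnessing data with an index $(S_k,\lambda_k)\ge i$, and apply to these data the automorphism $g_k$ from Lemma~\ref{apart}. As $g_k$ fixes $U_k$ and the parameters, the resulting data still witness $U_k\Vdash\varphi$. They now have a common index, so together they witness $\bigcup_kU_k\Vdash\varphi$. For a disjunction, move the decompositions of the $U_k$ into one $H_j$ in the same way and use the induction hypothesis. For an implication, note that the sets $V\cap U_k$ lie in one $H_j$ for any $V\in H$. The remaining cases are immediate.

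Soundness now follows as for any sheaf semantics. So does the fact that $U\Vdash(\forall x\in a)\varphi$ iff $U\cap a(x)\Vdash\varphi(x)$ for all $x\in\dom a$. The last assertion follows by induction on $\varphi$.
\end{proof}

Recall that an inhabited transitive set $A$ is \emph{weakly regular} if for every $a\in A$ and every total relation $R$ from $a$ to $A$ there is $b\in A$ with $(\forall x\in a)(\exists y\in b)\,xRy$. It is \emph{regular} if one can require $(\forall y\in b)(\exists x\in a)\,xRy$ as well. The axioms \ax{wREA} and \ax{REA} say that every set is included in a weakly regular, respectively regular, set.

\begin{theorem}\label{model}
The top element $\top$ of $H$ forces $\CZF+\ax{AMC}+\ax{wREA}+\ax{WS}$.
\end{theorem}
\begin{proof}
Extensionality, pairing, union, infinity and bounded separation hold in each $H_i$-valued universe \cite{G}. They transfer, because their witnesses are characterised by bounded formulas. Set induction follows by induction on names.

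\emph{Strong collection.} Let $U\Vdash(\forall x\in a)\exists y\,\varphi(x,y)$, where $U$, $a$ and the parameters have index $(S,\lambda)$. For $x\in\dom a$, take pairs $(V_{x,k},c_{x,k})$ witnessing $U\cap a(x)\Vdash\exists y\,\varphi(x,y)$. By Lemma~\ref{apart}, as in the previous proof, we may assume that they all have one index. Then $b(c)=\bigcup\{V_{x,k}:c_{x,k}=c\}$ defines a name, and $U$ forces both halves of the conclusion for $b$.

For the next three axioms we start from names $a$ and $b$. Call a name $c$ \emph{$\lambda$-small} if $\dom c$ consists of at most $\lambda$ names, all $\lambda$-small. Choose an ample $i=(S,\lambda)$ such that $a$ and $b$ are $\lambda$-small $i$-names. In each case we are given some $U$ and further names, all of an index $j\ge i^+$. By locality it suffices to force the conclusion on a neighbourhood $N\in H_j$ of an arbitrary $\xi\in U$.

\emph{Subset collection.} We verify the equivalent fullness axiom \cite{AR}. Let $F$ be the name with value $\top$ on all $i^+$-names whose domain is the set of the names $(x,d)$ for ordered pairs, with $x\in\dom a$ and $d\in\dom b$. Suppose $U$ forces that $R$ is a total relation from $a$ to $b$. Apply Lemma~\ref{refine} to $X_x=a(x)$ and $\mathcal C_x=\{\tv{xRd}:d\in\dom b\}$. Let $R'$ have as its value at $(x,d)$ the union of the $V\in\mathcal V_x$ with $V\cap N\subseteq\tv{xRd}$. Then $N$ forces that $R'\in F$ and that $R'$ is a total subrelation of $R$.

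\emph{Multiple choice.} Let $K$ be the set of pairs $k=(x,V)$ with $x\in\dom a$, $V\in H_{i^+}$ and $V\subseteq a(x)$. For $L\subseteq K$, let $p_L$ be the name with value $V$ at the ordered pair $(\check k,x)$, for each $k=(x,V)\in L$. Distinct canonical names $\check k$ are forced to be distinct, so $p_L$ is forced to be a function into $a$. Let $F$ be the name with value $\top$ on all $p_L$.

Suppose $U$ forces that $q:E\to a$ is surjective. Apply Lemma~\ref{refine} to $X_x=a(x)$ and $\mathcal C_x=\{\tv{(d,x)\in q}:d\in\dom E\}$. Put $L=\{(x,V):V\in\mathcal V_x\}$, and for $k=(x,V)\in L$ choose $d_k$ with $V\cap N\subseteq\tv{(d_k,x)\in q}$. Then $N$ forces that $p_L$ is surjective and factors through $q$ via $\check k\mapsto d_k$. So the surjections in $F$ witness \ax{AMC} for $a$.

\emph{Weak regular extension.} Let $A$ be the name with value $\top$ on the set of all $\lambda$-small $i$-names. It is forced to be transitive and to contain $a$. Suppose $c\in\dom A$ and $U$ forces that $R$ is a total relation from $c$ to $A$. Apply Lemma~\ref{refine} to $X_x=c(x)$ and $\mathcal C_x=\{\tv{xRd}:d\in\dom A\}$. For each $x$ and $V\in\mathcal V_x$, choose $d$ with $V\cap N\subseteq\tv{xRd}$. At most $\lambda$ names are chosen, so the name $c_1$ with value $\top$ on them lies in $\dom A$. We have $N\Vdash(\forall x\in c)(\exists y\in c_1)\,xRy$.

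\emph{W-types.} These follow from \ax{wREA} in $\CZF$, as in \cite{AR}. Given $f$, define sets $\Gamma^\beta=P_f(\bigcup_{\gamma\in\beta}\Gamma^\gamma)\subseteq W(f)$ by set recursion. If $A$ is weakly regular and contains the fibres of $f$, then $\bigcup_{\beta\in A}\Gamma^\beta$ is closed under $P_f$, so it equals $W(f)$.
\end{proof}

\section{Independence of REA and strong AMC}

It remains to show that \ax{REA} is not forced. In fact, a consequence of it which mentions only subsets of $1=\{0\}$ already fails to be forced.

\begin{definition}
A set $\mathcal U$ of subsets of $1$ \emph{admits shrinking} if, whenever $v\in\mathcal U$ and $v\subseteq c_0\cup c_1$ with $c_0,c_1\subseteq1$, there are $v_0,v_1\in\mathcal U$ with $v=v_0\cup v_1$, $v_0\subseteq c_0$ and $v_1\subseteq c_1$.
\end{definition}

\begin{lemma}\label{shrink}
$\CZF+\ax{REA}$ proves that every $u\subseteq1$ belongs to a set which admits shrinking.
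\end{lemma}
\begin{proof}
Let $A$ be regular with $u,\omega\in A$. Let $\mathcal U$ consist of the sets $\{0:n\in a\}$, where $n\in\omega$, $a\in A$ and $a\subseteq\omega$. Then $u\in\mathcal U$. Suppose $\{0:n\in a\}\subseteq c_0\cup c_1$. The relation
\[ \{(m,2m+\varepsilon):m\in a,\ \varepsilon\in\{0,1\},\ (m=n\to0\in c_\varepsilon)\} \]
from $a$ to $A$ is total. Take $b\in A$ as in the definition of regularity. Then $b\subseteq\omega$, and the sets $v_\varepsilon=\{0:2n+\varepsilon\in b\}$ are as required.
\end{proof}

We return to the model of Section 6. Let $u$ be the name for a subset of $1$ with $\tv{0\in u}=\{(p,y):y(\langle0\rangle)=0\}$. Let $\bar y$ be the Lipschitz function with value $2$ on nodes of length one and $0$ elsewhere. Note that $y(\langle0\rangle)=0$ implies $y\le\bar y$, since $y$ is then at most $1$ on all nodes of length one.

Suppose, for a contradiction, that $\top$ forces that $u$ belongs to a set which admits shrinking. Then there are an ample index $i=(S,\lambda)$ for which $u$ is an $i$-name, an $i$-name $\mathcal U$, and an open $V\in H_i$ containing a point $(p_0,\bar y)$, such that $V$ forces that $u\in\mathcal U$ and that $\mathcal U$ admits shrinking. We work in $Y_{i^+}=G_\lambda\times Q_{S^+}$. If $v$ is an $i$-name and $(p,\bar y)\in V\cap\tv{v\in\mathcal U\land v\subseteq u}$, put
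\[ D(v,p)=\{w\in Q_{S^+}:w\le\bar y,\ (p,w)\in\tv{0\in v}\}. \]
A nonempty set of this form will be called a \emph{piece}. For example, $D(u,p_0)$ is a piece. Pieces are downward closed, so they contain the zero function $\mathbf0$. Their elements vanish at $\langle0\rangle$, and $\tv{0\in v}\in H_i$. Therefore:
\begin{equation}\label{saturated}
\text{if $w$ lies in a piece, so does every $w'\in Q_{S^+}$ with $w'|S=w|S$.}
\end{equation}

\begin{lemma}\label{binary}
Let $D(v,p)$ be a piece, and let $C_0,C_1\in H_{i^+}$ cover $\{p\}\times D(v,p)$ as well as the open set $Z=(G_\lambda\setminus\{p\})\times Q_{S^+}$. Then there is $\varepsilon\in\{0,1\}$ such that $\{w:(p',w)\in C_\varepsilon\}$ includes a piece for all $p'$ in some neighbourhood of $p$.
\end{lemma}
\begin{proof}
Let $c_\varepsilon$ be the name for a subset of $1$ with $\tv{0\in c_\varepsilon}=C_\varepsilon$. A neighbourhood of $(p,\bar y)$ forces $v\subseteq c_0\cup c_1$. The conclusion of the shrinking property is a bounded formula. So there are $v_0,v_1\in\dom\mathcal U$ and an open $P\ni p$ such that $P\times\dn\bar y$ is contained in $V$ and forces
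\[ v_0,v_1\in\mathcal U,\qquad v_0\cup v_1=v\subseteq u,\qquad v_0\subseteq c_0,\qquad v_1\subseteq c_1. \]
The point $(p,\mathbf0)$ lies in $\tv{0\in v_\varepsilon}$ for some $\varepsilon$, and then so does $(p',\mathbf0)$ for all $p'\in P$ near $p$. For these $p'$ the set $D(v_\varepsilon,p')$ is the required piece.
\end{proof}

\begin{lemma}\label{principal}
Every piece has an element $w$ such that $\dn w$ includes a piece.
\end{lemma}
\begin{proof}
Enumerate the given piece as $(w_\alpha)_{\alpha<\mu}$ with $\mu\le\lambda$, and put $W_\delta=\bigcup_{\alpha<\delta}\dn w_\alpha$. Let $\delta\le\mu$ be least such that $W_\delta$ includes a piece, say $D(v,p)$. Clearly $\delta>0$. Let $Z$ be as in Lemma~\ref{binary}.

Suppose $\delta$ is a limit of cofinality $\theta$, with increasing cofinal sequence $(\delta_\beta)_{\beta<\theta}$. The sets $N_\beta=\{p':p'(\theta)=p(\theta)\text{ or }p'(\theta)\ge\beta\}$ are open neighbourhoods of $p$. Apply Lemma~\ref{binary} to
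\[ C_0=\bigcup_{\beta<\theta}N_\beta\times W_{\delta_\beta},\qquad C_1=Z. \]
The slice of $C_1$ at $p$ is empty, so $\varepsilon=0$. Every neighbourhood of $p$ contains a point $p'$ with $p'(\theta)=\beta\ne p(\theta)$ for some $\beta$, and the slice of $C_0$ at $p'$ is $W_{\delta_\beta}$. This contradicts the minimality of $\delta$.

Hence $\delta=\gamma+1$. Apply Lemma~\ref{binary} to $C_0=(G_\lambda\times W_\gamma)\cup Z$ and $C_1=G_\lambda\times\dn w_\gamma$, and take $p'=p$. By minimality $W_\gamma$ includes no piece, so $\dn w_\gamma$ does.
\end{proof}

\begin{theorem}\label{norea}
If $\ZF$ is consistent, then $\CZF+\ax{WS}+\ax{AMC}+\ax{wREA}$ does not prove \ax{REA}.
\end{theorem}
\begin{proof}
By Theorem~\ref{model} and Lemma~\ref{shrink}, it suffices to derive a contradiction from the supposition made above. Lemma~\ref{principal} gives pieces $D_n$ and elements $w_n\in D_n$ with $D_{n+1}\subseteq\dn w_n$. The sequence $(w_n)$ is decreasing. Let $z$ be its minimum, so that for each $s$ we have $z[s]=w_n[s]$ for all large $n$.

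Start at the root of $S$ and keep passing to a child in $S$ at which $z$ is least. As $S$ has no infinite branch, this ends at a leaf $r$. For every other $s\in S$ of the same length we have
\[ z[r]<z[s]+e(s,r), \]
as one sees at the first coordinate where $s$ and $r$ differ. Choose $n$ with $w_n[r]=z[r]$. Then also $w_{n+1}[r]=z[r]$, and $w_{n+1}\ge z$. So a Lipschitz extension of $w_{n+1}$ satisfies the hypothesis of Lemma~\ref{cone}(c). For every $m$ we thus obtain $w\in Q_{S^+}$ with $w|S=w_{n+1}|S$ and $w(r^+)\ge m$.

By (\ref{saturated}), $w\in D_{n+1}$, and so $w\le w_n$. Since $w[r]=w_n[r]$, this gives $m\le w(r^+)\le w_n(r^+)$. As $m$ was arbitrary, we have a contradiction.
\end{proof}

Strong \ax{AMC} says that every set belongs to a set $\mathcal F$ such that each surjection onto a member of $\mathcal F$ is refined by a surjection whose domain is in $\mathcal F$. Aczel's Relation Reflection Scheme \ax{RRS} \cite{A08} says that, given a total relation on a class, every subset of the class is included in a subset on which the relation is total.

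\begin{corollary}\label{nosamc}
If $\ZF$ is consistent, then $\CZF+\ax{WS}+\ax{AMC}+\ax{wREA}$ proves neither strong \ax{AMC} nor all instances of \ax{RRS}.
\end{corollary}
\begin{proof}
Over $\CZF$, \ax{AMC} and \ax{RRS} imply strong \ax{AMC} \cite[Section 6]{BM}, while strong \ax{AMC} and \ax{WS} imply \ax{REA} \cite[Theorem 7.1(ii)]{MP}.
\end{proof}

\end{document}
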